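\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=660pt,centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}

\title{Mean-field tricritical polymers without supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauerschmidt and Slade computed the asymptotic behaviour of the two-point
function, susceptibility and expected length of a self-interacting random walk
on the complete graph, in each region of its tricritical phase diagram.
Their proof is based on supersymmetry and a block-spin transformation.
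We give a short and elementary proof of the same theorems, under a weaker
hypothesis on the interaction. When the number of steps of the walk is
Poissonised, the local times become independent. This expresses each quantity
in terms of a single integral with a positive integrand, and the
leading-order Laplace approximation of these integrals gives the theorems.
\end{abstract}

\section{The model and results}

\subsection{Introduction}

A polymer chain subject to both repulsion and attraction can pass from a dilute
phase to a dense phase either continuously or with a jump in its density.
The two kinds of transition meet at a tricritical point.
Bauerschmidt and Slade \cite{BS} made this picture rigorous for a
continuous-time walk on the complete graph with $N$ vertices. Their main
results, \cite[Theorems~1.3--1.4]{BS}, give the large-$N$ behaviour of the walk
in terms of the minima of an effective potential $V$.
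The aim of this paper is to prove these two theorems by elementary means.

The proof in \cite{BS} begins with the supersymmetric BFS--Dynkin isomorphism
theorem (see \cite[Chapter~11]{BBS}), which converts the walk into an integral
over bosonic and fermionic fields. A block-spin transformation reduces this to
one-dimensional integrals. Their integrands have no fixed sign, so
cancellations must be followed, and at an interior minimum of $V$ the second
term of the Laplace expansion is required. The expected length involves four
separate kernels.

Our proof rests on the observation that
\begin{equation}
\label{e:idea}
    e^{-V(t)} = \E\, p(S),
\end{equation}
where $p$ is the weight that the model attaches to the local time at a vertex,
and $S$ is the sum of a Poisson$(t)$ number of independent exponential
variables. After a Poisson$(Nt)$ number of visits to uniformly chosen vertices,
the $N$ local times are independent copies of $S$. Integration over $t$ then
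shows that the susceptibility is exactly
\begin{equation}
\label{e:idea2}
    \chi = N\int_0^\infty e^{-NV(t)}\,dt - 1 .
\end{equation}
The two-point function and the expected length have equally simple formulas.
All the integrands are positive, so only the leading term of the Laplace method
is needed, and this is obtained by dominated convergence. We use no result from
\cite{BS}.

The model, the potential $V$, the theorems, and the idea of applying the
Laplace method to $V$ are all due to \cite{BS}. The tools we use in place of
supersymmetry are classical. Gamma-distributed local times along a fixed path
occur in the random walk representation of Brydges, Fr\"ohlich and Spencer
\cite{BFS}. The use of Poissonisation to turn a sum over the number of draws
into an integral is standard for urn problems \cite{Holst,FGT}. For the strictly
self-avoiding walk on the complete graph, direct counting leads to Poisson
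distributions and incomplete gamma functions \cite{Yadin,Slade,DGGNZ}, and
\eqref{e:idea2} is an analogue of the formulas found there. The critical window
for the weakly self-avoiding walk on the complete graph is treated in
\cite[Section~1.5.4]{MPS}. We are not aware of an earlier proof of the theorems
of \cite{BS} that avoids supersymmetry.

\subsection{The model}

\subsubsection{Definitions}

Fix a set $\Lambda$ of $N\ge 2$ vertices, two of which are labelled $0$ and
$1$. We write $E_x$ for the expectation of the Markov chain $(X(T))_{T\ge 0}$
on $\Lambda$ that starts at $x$ and has generator
\begin{equation}
\label{e:gen}
    (\Delta h)_x = \frac 1N \sum_{y\in\Lambda}(h_y-h_x).
\end{equation}
Its local times are $L_{T,z}=\int_0^T \1_{X(u)=z}\,du$, and
$L_T=(L_{T,z})_{z\in\Lambda}$.

The interaction is specified by a measurable function
$p:[0,\infty)\to[0,\infty)$ which satisfies, for some $C,\epsilon>0$,
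\begin{equation}
\label{e:hyp}
    p(0)=1, \qquad \int_0^\infty p(s)\,ds>0, \qquad
    p(s)\le Ce^{-\epsilon s} \quad (s \ge 0).
\end{equation}
The hypothesis in \cite{BS} is that $p(0)=1$ and that $e^{\epsilon s}p(s)$ is
a Schwartz function, and this implies \eqref{e:hyp}. The basic example is
$p(s)=e^{-s^3-gs^2-\nu s}$ with $g,\nu\in\R$.

For $\ell\in[0,\infty)^\Lambda$, let $p_N(\ell)=\prod_{z\in\Lambda}p(\ell_z)$.
The \emph{two-point function}, \emph{susceptibility} and \emph{expected length}
are respectively
\begin{gather}
    G_{xy}=\int_0^\infty E_x\big(p_N(L_T)\1_{X(T)=y}\big)\,dT,
    \\
    \chi=\int_0^\infty E_x\big(p_N(L_T)\big)\,dT,
    \qquad
    \Ex L=\frac1\chi\int_0^\infty T\,E_x\big(p_N(L_T)\big)\,dT .
\end{gather}
By symmetry, $\chi$ and $\Ex L$ do not depend on $x$, and $G_{xy}$ is equal to
$G_{00}$ or $G_{01}$ according as $x=y$ or $x\neq y$.

\subsubsection{Effective potential}

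The \emph{effective potential} of \cite{BS} is defined, for $t\ge 0$, by
\begin{equation}
\label{e:V}
    V(t)=t-\log f(t), \qquad
    f(t)=1+\int_0^\infty p(s)e^{-s}\sqrt{t/s}\;I_1(2\sqrt{st})\,ds,
\end{equation}
where $I_1$ is the modified Bessel function. The results also involve
\begin{equation}
\label{e:Vdot}
    \dot V(t)=\frac{1}{f(t)}\int_0^\infty p(s)e^{-s}\sqrt{st}\;I_1(2\sqrt{st})\,ds,
\end{equation}
which in the basic example is $\partial V/\partial\nu$. Primes denote
derivatives with respect to $t$. We set
\begin{equation}
\label{e:ak}
    A=\frac{f'}{f}, \qquad B=\frac{f''}{f}, \qquad
    a_0=1, \qquad
    a_k=\int_0^\infty p(s)\frac{s^{k-1}e^{-s}}{(k-1)!}\,ds \quad (k\ge1).
\end{equation}

\begin{prop}
\label{prop:V}
(i) We have $f(t)=\sum_{k\ge0}a_kt^k/k!$. With $\theta=(1+\epsilon)^{-1}<1$,
\begin{equation}
\label{e:fbd}
    0<f^{(j)}(t)\le Ce^{\theta t} \qquad (j\ge 0,\ t\ge0).
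\end{equation}
In particular, $V,A,B$ are smooth on $[0,\infty)$, $A$ and $B$ are strictly
positive, $V(0)=0$, and $V(t)\to\infty$ as $t\to\infty$.

\smallskip\noindent
(ii) The functions $A$ and $B$ satisfy
\begin{equation}
\label{e:AB}
    A=1-V', \qquad B=(1-V')^2-V'', \qquad tB(t)=\dot V(t).
\end{equation}
In particular, $a_1=A(0)=1-V'(0)$ and $a_2=B(0)=\dot V'(0)$.
\end{prop}

\begin{proof}
We insert the series
$I_1(2\sqrt{st})=\sum_{k\ge1}\frac{(st)^{k-1/2}}{(k-1)!\,k!}$
into \eqref{e:V}--\eqref{e:Vdot} and integrate term by term. This gives
\begin{equation}
    f(t)=\sum_{k\ge0}a_k\frac{t^k}{k!}, \qquad
    f(t)\dot V(t)=\sum_{k\ge1}a_{k+1}\frac{t^k}{(k-1)!}=tf''(t).
\end{equation}
By \eqref{e:hyp}, $0<a_k\le C\theta^k$ for all $k\ge0$, which implies
\eqref{e:fbd}. Finally, $A=1-V'$ by \eqref{e:V}, and $B=A^2+A'$.
\end{proof}

\subsection{General results}

The regions of the phase diagram are those of \cite[Definition~1.2]{BS}.

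\begin{defn}
\label{def:phases}
Let $\mathcal M$ be the set of points of $[0,\infty)$ at which $V$ attains its
global minimum. With $t_0$ denoting a strictly positive number, we distinguish
five cases:
\begin{align*}
    \text{dilute phase:} &\quad \mathcal M=\{0\},\ \ V'(0)>0;\\
    \text{second-order curve:} &\quad \mathcal M=\{0\},\ \ V'(0)=0,\ \ V''(0)>0;\\
    \text{tricritical point:} &\quad \mathcal M=\{0\},\ \ V'(0)=V''(0)=0,\ \ V'''(0)>0;\\
    \text{first-order curve:} &\quad \mathcal M=\{0,t_0\},\ \ V'(0)>0,\ \ V''(t_0)>0;\\
    \text{dense phase:} &\quad \mathcal M=\{t_0\},\ \ V''(t_0)>0.
\end{align*}
\end{defn}

Thus $V(t_0)=0$ on the first-order curve and $V(t_0)<0$ in the dense phase.
Since $V$ is continuous and tends to infinity, it is bounded away from its
minimum value outside any neighbourhood of $\mathcal M$.

The next two theorems are \cite[Theorems~1.3--1.4]{BS}, now under the
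hypothesis \eqref{e:hyp}. The function $p$ is fixed, and $\sim$ means that the
ratio of the two sides tends to $1$.

\begin{theorem}
\label{thm:G}
As $N\to\infty$,
\begin{align}
    G_{00}&\sim
    \begin{cases}
    1-V'(0) & \text{(dilute phase, first-order curve)}\\
    1 & \text{(second-order curve, tricritical point)}\\
    e^{N|V(t_0)|}N^{-1/2}\sqrt{2\pi/V''(t_0)}\,\big(1-V''(t_0)\big)
      & \text{(dense phase),}
    \end{cases}
    \\
    G_{01}&\sim
    \begin{cases}
    N^{-1}(1-V'(0))^2/V'(0) & \text{(dilute phase)}\\
    N^{-1/2}\,\Gamma(3/2)\,\big(\tfrac1{2!}V''(0)\big)^{-1/2} & \text{(second-order curve)}\\
    N^{-1/3}\,\Gamma(4/3)\,\big(\tfrac1{3!}V'''(0)\big)^{-1/3} & \text{(tricritical point)}\\
    e^{N|V(t_0)|}N^{-1/2}\sqrt{2\pi/V''(t_0)} & \text{(dense phase, first-order curve).}
    \end{cases}
\end{align}
\end{theorem}

\begin{theorem}
\label{thm:chi}
As $N\to\infty$,
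\begin{align}
    \chi&\sim
    \begin{cases}
    (1-V'(0))/V'(0) & \text{(dilute phase)}\\
    N^{1/2}\,\Gamma(3/2)\,\big(\tfrac1{2!}V''(0)\big)^{-1/2} & \text{(second-order curve)}\\
    N^{2/3}\,\Gamma(4/3)\,\big(\tfrac1{3!}V'''(0)\big)^{-1/3} & \text{(tricritical point)}\\
    e^{N|V(t_0)|}N^{1/2}\sqrt{2\pi/V''(t_0)} & \text{(dense phase, first-order curve),}
    \end{cases}
    \\
    \Ex L&\sim
    \begin{cases}
    \frac{\dot V'(0)}{V'(0)(1-V'(0))} & \text{(dilute phase)}\\[1mm]
    N^{1/2}\,\frac{\dot V'(0)}{\Gamma(1/2)}\,\big(\tfrac1{2!}V''(0)\big)^{-1/2}
      & \text{(second-order curve)}\\[1mm]
    N^{2/3}\,\frac{\Gamma(2/3)}{\Gamma(1/3)}\,\big(\tfrac1{3!}V'''(0)\big)^{-1/3}
      & \text{(tricritical point)}\\[1mm]
    N\dot V(t_0) & \text{(dense phase, first-order curve).}
    \end{cases}
\end{align}
\end{theorem}

In \cite{BS}, the inequality $V''(t_0)<1$ is inferred from the formula for
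$G_{00}$, and it is remarked that an independent general proof is lacking.
Proposition~\ref{prop:V} provides one: since $V'(t_0)=0$, we have
$1-V''(t_0)=B(t_0)>0$. It also shows that the density
$\lim_{N\to\infty}N^{-1}\Ex L$, in the dense phase and on the first-order
curve, is equal to $t_0(1-V''(t_0))$.

For the basic example, \cite[Theorem~1.5]{BS} goes on to study $V$ as a function
of $(g,\nu)$, using Taylor expansion and numerical input. That application
makes no further use of the walk, and we do not revisit it.

Section~\ref{sec:rep} contains the exact formulas, and Section~\ref{sec:pf}
deduces Theorems~\ref{thm:G}--\ref{thm:chi} from them.

\section{Integral representation}
\label{sec:rep}

\subsection{Poissonisation}

All exponential variables below have mean $1$. For $t\ge0$, let
$S_t=(S_{t,z})_{z\in\Lambda}$ have independent coordinates, each of which is the
sum of a Poisson$(t)$ number of independent exponential variables.
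Let $\sigma,\sigma'$ be exponential variables, independent of each other and of
$S_t$. We write $\E$ for expectation over these and other auxiliary variables,
and $\delta_x$ for the unit vector of $\R^\Lambda$ at $x$. Sums and integrals
in this section have nonnegative terms, so they can be freely interchanged.

\begin{lemma}
\label{lem:poisson}
For measurable $F:[0,\infty)^\Lambda\to[0,\infty)$ and $x,y\in\Lambda$,
\begin{align}
\label{e:P1}
    \int_0^\infty E_x\big(F(L_T)\1_{X(T)=y}\big)\,dT
    &=\1_{x=y}\,\E F(\sigma\delta_x)
      +\int_0^\infty \E F(S_t+\sigma\delta_x+\sigma'\delta_y)\,dt,
    \\
\label{e:P2}
    F(0)+\frac1N\sum_{x\in\Lambda}\int_0^\infty E_x\big(F(L_T)\big)\,dT
    &=N\int_0^\infty \E F(S_t)\,dt .
\end{align}
\end{lemma}

\begin{proof}
Take independent variables $U_1,U_2,\ldots$ and $\sigma_0,\sigma_1,\ldots$,
with $U_i$ uniform on $\Lambda$ and $\sigma_i$ exponential. Set $Y_0=0$ and
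$Y_n=\sum_{i=1}^n\sigma_i\delta_{U_i}$.
If $K$ is an independent Poisson$(Nt)$ variable, then by Poisson splitting the
counts $\#\{1\le i\le K:U_i=z\}$, for $z\in\Lambda$, are independent
Poisson$(t)$ variables. Thus $Y_K$ has the law of $S_t$. Since
$\int_0^\infty e^{-Nt}\frac{(Nt)^n}{n!}\,dt=\frac1N$ for every $n \ge 0$,
any measurable $H\ge0$ obeys
\begin{equation}
\label{e:depoisson}
    \int_0^\infty\E H(S_t)\,dt=\frac1N\sum_{n\ge0}\E H(Y_n).
\end{equation}

By \eqref{e:gen}, the walk jumps at rate $1$ to a uniform vertex, which is
allowed to be its current one. We can therefore construct it by setting $U_0=x$
and letting it stay at $U_n$ for time $\sigma_n$, successively for
$n=0,1,2,\ldots$. At time $u$ into the $n$th stay, the vector of local times is
$\sum_{i<n}\sigma_i\delta_{U_i}+u\delta_{U_n}$. For measurable $h\ge0$,
\begin{equation}
    \E\int_0^{\sigma_n}h(u)\,du=\int_0^\infty h(u)e^{-u}\,du=\E h(\sigma_n).
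\end{equation}
We split the $T$-integral according to the stays, and apply this identity to
the $n$th stay conditionally on all variables other than $\sigma_n$. The result is
\begin{equation}
\label{e:stays}
    \int_0^\infty E_x\big(F(L_T)\1_{X(T)=y}\big)\,dT
    =\sum_{n\ge0}\E\big(F(\sigma_0\delta_x+Y_n)\1_{U_n=y}\big).
\end{equation}

The term $n=0$ is $\1_{x=y}\,\E F(\sigma\delta_x)$. For $n\ge1$, the event
$U_n=y$ has probability $1/N$, and the $n$th term is
$\frac1N\E F(Y_{n-1}+\sigma\delta_x+\sigma'\delta_y)$. With
\eqref{e:depoisson}, this proves \eqref{e:P1}.

For \eqref{e:P2}, we sum \eqref{e:stays} over $y$ and average over $x$.
When $x$ is uniform, $\sigma_0\delta_x+Y_n$ has the law of $Y_{n+1}$.
The left-hand side of \eqref{e:P2} is therefore $\sum_{n\ge0}\E F(Y_n)$, and
\eqref{e:depoisson} applies again.
\end{proof}

\subsection{Two-point function, susceptibility and expected length}

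Given $q:[0,\infty)\to[0,\infty)$, we write
\begin{equation}
    J_N(q)=\int_0^\infty q(t)e^{-NV(t)}\,dt .
\end{equation}
We need only the four choices $q=1,\,A^2,\,B,\,tB$. For each of them,
$qe^{-2V}$ is at most $C^2(1+t)e^{-2(1-\theta)t}$ by \eqref{e:fbd}. Since also
$e^{-V}\le C$, we see that $J_N(q)<\infty$ for all $N\ge2$.

\begin{prop}
\label{prop:rep}
For every $N\ge2$,
\begin{equation}
\label{e:rep}
    G_{00}=a_1+J_N(B), \quad\;
    G_{01}=J_N(A^2), \quad\;
    \chi=NJ_N(1)-1, \quad\;
    \chi\,\Ex L=N^2J_N(tB).
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma_k$ be the sum of $k$ independent exponential variables. For
$k\ge1$ its density is $s^{k-1}e^{-s}/(k-1)!$, and $\gamma_0=0$. By
\eqref{e:ak}, $\E p(\gamma_k)=a_k$ and $\E(\gamma_kp(\gamma_k))=ka_{k+1}$ for
all $k \ge 0$. Let $S$ be one coordinate of $S_t$, and let $\gamma_j$ be
independent of $S$. By conditioning on the Poisson number of terms in $S$, we
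obtain
\begin{align}
    \E p(S+\gamma_j)&=e^{-t}\sum_{k\ge0}a_{k+j}\frac{t^k}{k!}=e^{-t}f^{(j)}(t),
    \\
    \E\big(Sp(S)\big)&=e^{-t}\sum_{k\ge0}ka_{k+1}\frac{t^k}{k!}=e^{-t}tf''(t).
\end{align}
Since $e^{-t}f=e^{-V}$, this gives
\begin{equation}
\label{e:site}
\begin{aligned}
    \E p(S)&=e^{-V}, &\qquad \E p(S+\sigma)&=Ae^{-V},\\
    \E p(S+\sigma+\sigma')&=Be^{-V}, &\qquad \E\big(Sp(S)\big)&=tBe^{-V}.
\end{aligned}
\end{equation}

Now take $F=p_N$ in Lemma~\ref{lem:poisson}. We have $F(0)=1$ and
$\E F(\sigma\delta_x)=a_1$. The expectations in the $t$-integrals factorise over
the vertices. By \eqref{e:site}, the integrand on the right-hand side of
\eqref{e:P1} is $Be^{-NV}$ if $x=y$ and is $A^2e^{-NV}$ if $x\ne y$, while that
in \eqref{e:P2} is $e^{-NV}$. This proves the first three formulas.
For the fourth, take $F(\ell)=(\sum_{z}\ell_z)\,p_N(\ell)$ in \eqref{e:P2}.
Then $F(L_T)=Tp_N(L_T)$, $F(0)=0$, and $\E F(S_t)=NtBe^{-NV}$.
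\end{proof}

For comparison, the formula for $G_{01}$ in \cite{BS} can be written as
$-\int_0^\infty t\,(A^2e^{-NV})'\,dt$, which agrees with \eqref{e:rep} after an
integration by parts.

\section{Proof of general results: Theorems~\ref{thm:G}--\ref{thm:chi}}
\label{sec:pf}

\subsection{Laplace method}

The following lemma is standard (see \cite[Chapter~3]{Olver}). We include its
short proof.

\begin{lemma}
\label{lem:laplace}
Let $b\in(0,\infty]$, and let $W,q:[0,b)\to[0,\infty)$ be continuous, with
$\int_0^b qe^{-2W}du<\infty$ and $\inf_{[\eta,b)}W>0$ for each $\eta\in(0,b)$.
Suppose that $W(u)\sim cu^\mu$ and $q(u)\sim q_0u^{\lambda-1}$ as
$u\downarrow0$, with $c,\mu,q_0,\lambda>0$. Then, as $N\to\infty$,
\begin{equation}
    \int_0^b q(u)e^{-NW(u)}\,du\sim
    \frac{q_0\,\Gamma(\lambda/\mu)}{\mu\,(cN)^{\lambda/\mu}} .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta \in (0,b)$ so that $W(u)\ge\frac12cu^\mu$ and
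$q(u)\le2q_0u^{\lambda-1}$ on $(0,\eta)$. The integral over $[\eta,b)$ is at
most $\exp(-(N-2)\inf_{[\eta,b)}W)\int_0^bqe^{-2W}du$, which is exponentially
small. In the integral over $(0,\eta)$, we substitute $u=N^{-1/\mu}r$ and
multiply by $N^{\lambda/\mu}$. The resulting integrand is bounded by
$2q_0r^{\lambda-1}e^{-cr^\mu/2}$ and converges pointwise to
$q_0r^{\lambda-1}e^{-cr^\mu}$. The integral of this limit over $(0,\infty)$ is
$q_0\Gamma(\lambda/\mu)/(\mu c^{\lambda/\mu})$, so dominated convergence gives
the result.
\end{proof}

\subsection{Dilute phase, second-order curve and tricritical point}

\begin{proof}[Proof of Theorems~\ref{thm:G}--\ref{thm:chi} when $\mathcal M=\{0\}$]
Let $\mu=1,2,3$ in the three respective cases, so that $V(t)\sim ct^\mu$ as
$t\downarrow0$, with $c=V^{(\mu)}(0)/\mu!>0$. Let
\begin{equation}
    w_N=\Gamma(1+1/\mu)\,(cN)^{-1/\mu}.
\end{equation}
We apply Lemma~\ref{lem:laplace} with $W=V$ and $b=\infty$, taking $\lambda=1$
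for $q=1,A^2,B$ and $\lambda=2$ for $q=tB$. This gives
\begin{equation}
\begin{gathered}
    J_N(1)\sim w_N, \qquad J_N(A^2)\sim a_1^2w_N, \qquad J_N(B)\sim a_2w_N,
    \\
    J_N(tB)\sim a_2\frac{\Gamma(2/\mu)}{\Gamma(1/\mu)}(cN)^{-1/\mu}w_N .
\end{gathered}
\end{equation}
If $\mu=1$ then $Nw_N=1/c$ and $a_1=1-c$, so $\chi\to 1/c-1=a_1/c$.
If $\mu\ge2$ then $Nw_N\to\infty$ and $a_1=1$. In both cases
$\chi\sim a_1Nw_N$, and \eqref{e:rep} gives
\begin{equation}
    G_{00}\to a_1, \qquad
    G_{01}\sim a_1^2w_N, \qquad
    \chi\sim a_1Nw_N, \qquad
    \Ex L\sim\frac{a_2}{a_1}\frac{\Gamma(2/\mu)}{\Gamma(1/\mu)}
    \frac{N^{1-1/\mu}}{c^{1/\mu}} .
\end{equation}
These are the stated formulas, since $a_1=1-V'(0)$ and $a_2=\dot V'(0)$, and
since at the tricritical point $a_2=B(0)=1$ by \eqref{e:AB}.
\end{proof}

\subsection{Dense phase and first-order curve}

\begin{proof}[Proof of Theorems~\ref{thm:G}--\ref{thm:chi} when $t_0\in\mathcal M$]
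Here $V'(t_0)=0$ and $V(t_0)\le0$. Let
\begin{equation}
    z_N=e^{N|V(t_0)|}N^{-1/2}\sqrt{2\pi/V''(t_0)},
\end{equation}
and let $q$ be one of $1,A^2,B,tB$, so that $q(t_0)>0$. We split $J_N(q)$ at
$t_0/2$ and at $t_0$.

For the intervals $(t_0/2,t_0]$ and $[t_0,\infty)$, we apply
Lemma~\ref{lem:laplace} to $W(u)=V(t_0\mp u)-V(t_0)$ and $q(t_0\mp u)$, with
$\mu=2$, $\lambda=1$ and $c=\frac12V''(t_0)$. Each of the two integrals is
asymptotic to $\frac12q(t_0)z_N$.

On $[0,t_0/2]$, there is a $\kappa>0$ such that $V(t)-V(t_0)\ge\kappa t$.
Indeed, the left-hand side is continuous and is positive on $(0,t_0/2]$, and at
$t=0$ it either is positive (dense phase) or vanishes with positive derivative
(first-order curve). This interval therefore contributes
$O(N^{-1}e^{N|V(t_0)|})=o(z_N)$. Altogether,
\begin{equation}
    J_N(q)\sim q(t_0)z_N .
\end{equation}

By \eqref{e:AB}, $A(t_0)=1$, $B(t_0)=1-V''(t_0)$ and $t_0B(t_0)=\dot V(t_0)$.
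Since $Nz_N\to\infty$, it follows from \eqref{e:rep} that
\begin{equation}
    G_{01}\sim z_N, \qquad
    \chi\sim Nz_N, \qquad
    \Ex L\sim N\dot V(t_0), \qquad
    G_{00}-a_1\sim\big(1-V''(t_0)\big)z_N .
\end{equation}
In the dense phase $z_N\to\infty$, so $G_{00}\sim(1-V''(t_0))z_N$. On the
first-order curve $z_N\to0$, so $G_{00}\to a_1=1-V'(0)$. This settles all the
remaining cases.
\end{proof}

\end{document}
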